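\documentclass[numbers=enddot,12pt,final,onecolumn,notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{ytableau}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\widetilde{g}}
\newcommand{\lm}{{\lambda/\mu}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\B}{\mathbf{B}}
\DeclareMathOperator{\ceq}{ceq}
\DeclareMathOperator{\ircont}{ircont}

\begin{document}

\title{The symmetry of refined dual stable Grothendieck polynomials by
inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The refined dual stable Grothendieck polynomials enumerate reverse plane
partitions of a skew shape. Galashin, Grinberg and Liu showed that they are
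symmetric functions. We give a short, self-contained proof of this theorem.
In two variables, inclusion-exclusion over the row conditions writes the
polynomial, up to a symmetric monomial factor, as a signed sum of products of
elementary symmetric polynomials. The general case reduces directly to this
one.
\end{abstract}

\section{Introduction}

The dual stable Grothendieck polynomial $g_\lm$ of Lam and Pylyavskyy
\cite[\S 9]{LP} is a sum over the reverse plane partitions of shape $\lm$, in
which the exponent of $x_i$ counts the columns containing an $i$. Lam and
Pylyavskyy deduced its symmetry from the theory of Fomin and Greene \cite{FG}.
Galashin, Grinberg and Liu \cite{GGL} added parameters $t_1,t_2,\ldots$ that
record the rows in which an entry is repeated down a column. The resulting
series $\g_\lm(\bx;\bt)$ has both $g_\lm$ and the skew Schur function $s_\lm$
among its specializations. Their main theorem, Theorem~\ref{thm.main} below,
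says that it is symmetric in $\bx$.

Several proofs are known. The first proof in \cite{GGL} exchanges the entries
of certain columns, repairs the rows by local moves, and shows that the repair
terminates and is confluent. Guo, Kang and Liu \cite{GKL} have extended it to
set-valued fillings. The second proof in \cite{GGL} decomposes the fillings by
$1$'s and $2$'s into irreducible components and classifies these. The theorem
also follows from Galashin's crystal structure \cite{Gal}, and from
Jacobi-Trudi formulas, which have been proved by lattice path constructions
\cite{AY,Kim1}, by recurrences for flagged determinants \cite{Kim2}, and by
difference operators \cite{MS}.

The proof given here needs no bijection, induction or determinant. It is
enough to treat fillings by $1$'s and $2$'s. Such a filling is described by the
level at which each column passes from $1$ to $2$, and its rows weakly increase
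exactly when these levels weakly decrease. Inclusion-exclusion replaces this
condition by its opposite, so that we have to count strictly increasing
sequences of levels on blocks of consecutive columns. This is much easier:
only the top of the first column and the bottom of the last column of a block
matter, and the count is an elementary symmetric polynomial with $x_1^{-1}$
and $x_2^{-1}$ among its arguments.

Section~\ref{sect.notations} fixes the notation. Section~\ref{sect.def} states
the theorem and reduces it to two variables, and Section~\ref{sect.proof}
completes the proof. Section~\ref{sect.BK}, on which the proof does not depend,
derives involutions extending those of Bender and Knuth.

\subsection{Acknowledgments}

The reduction to two variables is taken from \cite{GGL}, and goes back to
Bender and Knuth \cite{BK} in the case of tableaux. The use of fillings whose
rows need not increase is also from \cite{GGL}.

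The closest result outside the literature on Grothendieck polynomials is due
to Elizalde and Rubey \cite[Theorem 3.1]{ER}. For lattice paths between two
boundaries, they show that the numbers of top and bottom contacts have a
symmetric joint distribution, even when the heights of the other east steps are
prescribed. Through formula \eqref{eq.cuts} below, this implies our
Lemma~\ref{lem.two}. Their proof builds an involution from parenthesis matching
and rearrangements of steps. It uses the fact that a south step can neither
precede a top contact nor follow a bottom contact, which also underlies our
Lemma~\ref{lem.block}. They mention a recursive proof by G.-N.~Han of the
version without heights, which we have not seen.

Inclusion-exclusion over adjacent inequalities is a classical method; see
\cite[\S 2.2]{Sta}. With all variables set to $1$, our formula
\eqref{eq.main} is an expanded form of Kreweras's determinant for the number
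of partitions between $\mu$ and $\lambda$ \cite{Kre}. The elementary symmetric
polynomials in it are, up to monomial factors, two-variable specializations of
entries of the Jacobi-Trudi matrix conjectured by Grinberg and established in
\cite{AY,Kim1}. Our contribution is the direct derivation. None of these
results is used in it.

\section{\label{sect.notations}Notations and definitions}

We regard a partition $\lambda$ as its Young diagram, the set of
\emph{cells} $(r,j)$ with $r\geq 1$ and $1\leq j\leq\lambda_r$. The row index
$r$ grows downwards and the column index $j$ grows to the right. For partitions
$\mu\subseteq\lambda$, the \emph{skew shape} $\lm$ consists of the cells of
$\lambda$ outside $\mu$.

A \emph{reverse plane partition}, or \emph{rpp}, of shape $\lm$ assigns a
positive integer to each cell of $\lm$, so that the entries weakly increase
along rows and down columns. It is a \emph{12-rpp} if it has no entry larger
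than $2$. A cell is \emph{redundant} if the cell directly below it belongs to
the shape and has the same entry. An rpp without redundant cells is a
\emph{semistandard tableau}.

We write $e_k(y_1,\ldots,y_m)=\sum_{i_1<\cdots<i_k}y_{i_1}\cdots y_{i_k}$ for
the $k$-th elementary symmetric polynomial. For a statement $P$, the symbol
$\chi(P)$ stands for $1$ if $P$ is true and for $0$ otherwise.

\section{\label{sect.def}Refined dual stable Grothendieck polynomials}

\subsection{Definition}

Let $\bx=(x_1,x_2,\ldots)$ and $\bt=(t_1,t_2,\ldots)$ be commuting
indeterminates. For an rpp $T$, let $\ircont(T)_i$ count the columns of $T$
that contain an $i$, and let $\ceq(T)_r$ count the redundant cells in row $r$.
Following \cite{GGL}, put
\[
\g_\lm(\bx;\bt)=\sum_T\ \prod_{r\geq1}t_r^{\ceq(T)_r}
\prod_{i\geq1}x_i^{\ircont(T)_i},
\]
where $T$ runs over the rpps of shape $\lm$. We call the summand the
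\emph{weight} of $T$. Each monomial is the weight of only finitely many $T$.

Among the cells of a column that carry a given entry, exactly one, the lowest,
is not redundant. The weight can therefore be computed cell by cell:
\begin{equation}\label{eq.cell}
\text{a cell in row $r$ with entry $i$ contributes }
\begin{cases}
t_r&\text{if it is redundant,}\\
x_i&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{The symmetry statement}

\begin{theorem}[{\cite[Theorem 3.3]{GGL}}]\label{thm.main}
For every skew shape $\lm$, the series $\g_\lm(\bx;\bt)$ is unchanged by every
permutation of finitely many of the variables $x_1,x_2,\ldots$.
\end{theorem}

\subsection{\label{subsect.reduction}Reduction to 12-rpps}

Write $\g_\lm(x_1,x_2;\bt)$ for the total weight of the 12-rpps of shape $\lm$.

\begin{lemma}\label{lem.two}
For every skew shape $\lm$, the polynomial $\g_\lm(x_1,x_2;\bt)$ is symmetric
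in $x_1$ and $x_2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.main} using Lemma~\ref{lem.two}]
It suffices to prove invariance under the exchange of $x_i$ and $x_{i+1}$, for
a fixed $i$. Call two rpps of shape $\lm$ \emph{$i$-equivalent} if they become
equal when all entries $i$ and $i+1$ are erased, and consider one equivalence
class. The erased cells form a skew shape $\beta/\alpha$, where $\alpha$ is
$\mu$ together with the cells with entries $<i$, and $\beta$ is $\mu$ together
with the cells with entries $\leq i+1$.

An unerased entry above or to the left of an erased cell is $<i$, and one below
or to the right of an erased cell is $>i+1$. So the members of the class arise
by filling $\beta/\alpha$ with an arbitrary rpp with entries in $\{i,i+1\}$.
No entry inside $\beta/\alpha$ equals an entry outside it. Hence, by
\eqref{eq.cell}, the total weight of the class is
$\g_{\beta/\alpha}(x_i,x_{i+1};\bt)$ times a monomial involving neither $x_i$
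nor $x_{i+1}$. Apply Lemma~\ref{lem.two} and sum over the classes.
\end{proof}

\section{\label{sect.proof}Proof of Lemma~\ref{lem.two}}

We may assume that $\lm$ is nonempty. Number its nonempty columns
$1,\ldots,n$ from left to right, and let column $j$ occupy the rows
$a_j+1,\ldots,b_j$. Then $a_j<b_j$ for all $j$, and
\begin{equation}\label{eq.monotone}
a_1\geq\cdots\geq a_n,\qquad b_1\geq\cdots\geq b_n.
\end{equation}
We compute with Laurent polynomials in $x_1,x_2,t_1,t_2,\ldots$.

\subsection{Columns and cuts}

A \emph{cut} of column $j$ is an integer $c_j$ with $a_j\leq c_j\leq b_j$. It
encodes the filling of that column with $1$'s in the rows $\leq c_j$ and $2$'s
in the rows $>c_j$. In all sums below, $c_j$ ranges over cuts of column $j$.

Row $r$ has a $2$ in column $j$ and a $1$ in column $j+1$ if and only if
$c_j<r\leq c_{j+1}$. (Such a row does meet both columns, because
$a_{j+1}\leq a_j<r\leq b_{j+1}\leq b_j$.) So the 12-rpps are given by the
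sequences of cuts with $c_1\geq\cdots\geq c_n$.

For $a<b$ and $a\leq c\leq b$, set
\[
z_{a,b}(c)=
\begin{cases}
x_1^{-1}&\text{if }c=a,\\
t_c^{-1}&\text{if }a<c<b,\\
x_2^{-1}&\text{if }c=b.
\end{cases}
\]
By \eqref{eq.cell}, the weight of column $j$ is the monomial
$m_j=x_1\,t_{a_j+1}\cdots t_{b_j-1}\,x_2$ with one factor removed. This factor
is $x_1$ if the column has no $1$, it is $x_2$ if the column has no $2$, and it
is $t_{c_j}$ otherwise. With $M=m_1\cdots m_n$, we therefore have
\begin{equation}\label{eq.cuts}
\g_\lm(x_1,x_2;\bt)
=M\sum_{c_1\geq\cdots\geq c_n}\ \prod_{j=1}^n z_{a_j,b_j}(c_j).
\end{equation}

\subsection{Increasing cuts}

For $1\leq p\leq q\leq n$, consider the sum with the opposite inequalities,
\[
E_{p,q}=\sum_{c_p<\cdots<c_q}\ \prod_{j=p}^q z_{a_j,b_j}(c_j).
\]

\begin{lemma}\label{lem.block}
If $a_p\geq b_q$, then $E_{p,q}=0$. Otherwise,
\[
E_{p,q}=e_{q-p+1}\bigl(x_1^{-1},\,t_{a_p+1}^{-1},\ldots,t_{b_q-1}^{-1},\,
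x_2^{-1}\bigr).
\]
In both cases $E_{p,q}$ is symmetric in $x_1$ and $x_2$.
\end{lemma}

\begin{proof}
By \eqref{eq.monotone}, we have $a_j\leq a_p$ and $b_q\leq b_j$ for
$p\leq j\leq q$. So the sum runs over all integer sequences with
\[
a_p\leq c_p<\cdots<c_q\leq b_q.
\]
If $a_p\geq b_q$, then $p<q$ and there is no such sequence. Suppose that
$a_p<b_q$. For $j>p$ we have $c_j>a_p\geq a_j$, and for $j<q$ we have
$c_j<b_q\leq b_j$. Thus, for every $j$ from $p$ to $q$, the condition $c_j=a_j$
is equivalent to $c_j=a_p$, and $c_j=b_j$ is equivalent to $c_j=b_q$. It
follows that $z_{a_j,b_j}(c_j)=z_{a_p,b_q}(c_j)$, and so
\[
E_{p,q}=\sum_{a_p\leq c_p<\cdots<c_q\leq b_q}\ \prod_{j=p}^q z_{a_p,b_q}(c_j).
\]
This is the definition of the stated elementary symmetric polynomial.
\end{proof}

\subsection{Inclusion-exclusion}

\begin{proof}[Proof of Lemma~\ref{lem.two}]
Rewrite \eqref{eq.cuts} as a sum over all sequences of cuts, using
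\[
\chi(c_1\geq\cdots\geq c_n)
=\prod_{j=1}^{n-1}\bigl(1-\chi(c_j<c_{j+1})\bigr)
=\sum_{S\subseteq\{1,\ldots,n-1\}}(-1)^{|S|}\prod_{j\in S}\chi(c_j<c_{j+1}).
\]
Each $S$ divides $\{1,\ldots,n\}$ into intervals, its \emph{blocks}, with $j$
and $j+1$ in the same block exactly when $j\in S$. The term indexed by $S$
requires the cuts to increase strictly within each block, and imposes no
condition between different blocks. So the sum over the cuts factors:
\begin{equation}\label{eq.main}
\g_\lm(x_1,x_2;\bt)
=M\sum_{S\subseteq\{1,\ldots,n-1\}}(-1)^{|S|}
\prod_{[p,q]\text{ a block of }S}E_{p,q}.
\end{equation}
The monomial $M$ is symmetric in $x_1$ and $x_2$, and so is every $E_{p,q}$, by
Lemma~\ref{lem.block}.
\end{proof}

This completes the proof of Theorem~\ref{thm.main}.

\begin{example}
For $\lm=(2,2,2,1)/(1)$, we have $(a_1,b_1)=(1,4)$ and $(a_2,b_2)=(0,3)$.
Three of the $16$ pairs of cuts fail to give an rpp. Here they are, with their
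weights divided by $M$:
\begin{center}
\begin{tabular}{c@{\qquad\qquad}c@{\qquad\qquad}c}
\begin{ytableau}
\none & 1\\ 2 & 1\\ 2 & 2\\ 2
\end{ytableau}
&
\begin{ytableau}
\none & 1\\ 2 & 1\\ 2 & 1\\ 2
\end{ytableau}
&
\begin{ytableau}
\none & 1\\ 1 & 1\\ 2 & 1\\ 2
\end{ytableau}
\\ & & \\
$c=(1,2)$ & $c=(1,3)$ & $c=(2,3)$\\
$x_1^{-1}t_2^{-1}$ & $x_1^{-1}x_2^{-1}$ & $t_2^{-1}x_2^{-1}$
\end{tabular}
\end{center}
These add up to $E_{1,2}=e_2(x_1^{-1},t_2^{-1},x_2^{-1})$, and \eqref{eq.main}
reads
\begin{align*}
\g_\lm(x_1,x_2;\bt)&=M\,(E_{1,1}E_{2,2}-E_{1,2})\\
&=e_3(x_1,x_2,t_2,t_3)\,e_3(x_1,x_2,t_1,t_2)
-x_1x_2t_1t_2t_3\,(x_1+x_2+t_2).
\end{align*}
\end{example}

\section{\label{sect.BK}The Bender-Knuth involutions}

In \cite[Theorem 3.4]{GGL}, the symmetry is restated as the existence of
certain involutions, which are later shown to extend the classical ones. Both
assertions can be recovered from Lemma~\ref{lem.two}. Our involutions are
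defined by listing and matching, so we do not obtain the local algorithm of
\cite{GGL}.

The $i$-th \emph{Bender-Knuth involution} \cite{BK} acts on a semistandard
tableau as follows. Call an entry $i$ or $i+1$ \emph{free} if its column does
not contain the other of these two values. In each row, the free entries form a
string $i^u(i+1)^v$, and this string is replaced by $i^v(i+1)^u$.

\begin{corollary}
For each $i\geq1$, there is an involution $\B_i$ on the rpps of shape $\lm$
that fixes $\ceq$, transposes the entries $i$ and $i+1$ of $\ircont$, and
agrees with the $i$-th Bender-Knuth involution on semistandard tableaux.
\end{corollary}

\begin{proof}
For a given shape, let $R(\gamma;k,l)$ be the set of 12-rpps with
$\ceq=\gamma$ and $\ircont=(k,l,0,\ldots)$, ordered lexicographically by their
sequences of cuts. By Lemma~\ref{lem.two}, there is a unique order-reversing
bijection $R(\gamma;k,l)\to R(\gamma;l,k)$. Together these bijections form an
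involution $\B$ on the 12-rpps of that shape. Define $\B_i$ by applying $\B$ to
the entries $i$ and $i+1$, within each $i$-equivalence class of
Subsection~\ref{subsect.reduction}. The factorization of weights found there
shows that $\B_i$ acts on $\ceq$ and $\ircont$ as required.

The first Bender-Knuth involution maps $R(0;k,l)$ onto $R(0;l,k)$, so it
remains to check that it reverses the order. In a semistandard 12-rpp, the
entries of the two-cell columns are forced, and the free entries are those of
the one-cell columns. By \eqref{eq.monotone}, the one-cell columns lying in a
given row form a run of consecutive columns. Let $d_1,\ldots,d_s$ be the
lengths of these runs from left to right, and let $u_h$ count the $1$'s in the
$h$-th run. Our order is then the lexicographic order on $(u_1,\ldots,u_s)$.
The Bender-Knuth involution replaces each $u_h$ by $d_h-u_h$, and hence
reverses it.
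\end{proof}

\begin{thebibliography}{Kim22}

\bibitem[AY22]{AY}
A.~Amanov and D.~Yeliussizov,
\emph{Determinantal formulas for dual Grothendieck polynomials},
Proc. Amer. Math. Soc. \textbf{150} (2022). arXiv:2003.03907.

\bibitem[BK72]{BK}
E.~A.~Bender and D.~E.~Knuth,
\emph{Enumeration of plane partitions},
J. Combin. Theory Ser. A \textbf{13} (1972), 40--54.

\bibitem[ER16]{ER}
S.~Elizalde and M.~Rubey,
\emph{Symmetries of statistics on lattice paths between two boundaries},
Adv. Math. \textbf{287} (2016). arXiv:1305.2206.

\bibitem[FG98]{FG}
S.~Fomin and C.~Greene,
\emph{Noncommutative Schur functions and their applications},
Discrete Math. \textbf{193} (1998), 179--200.

\bibitem[Gal17]{Gal}
P.~Galashin,
\emph{A Littlewood-Richardson rule for dual stable Grothendieck polynomials},
J. Combin. Theory Ser. A \textbf{151} (2017). arXiv:1501.00051.

\bibitem[GGL16]{GGL}
P.~Galashin, D.~Grinberg and G.~Liu,
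\emph{Refined dual stable Grothendieck polynomials and generalized
Bender-Knuth involutions},
Electron. J. Combin. \textbf{23}(3) (2016). arXiv:1509.03803.

\bibitem[GKL25]{GKL}
P.~L.~Guo, M.~Kang and J.~Liu,
\emph{Hybrid Grothendieck polynomials}, arXiv:2505.19072.

\bibitem[Kim21]{Kim1}
J.~S.~Kim,
\emph{Jacobi-Trudi formula for refined dual stable Grothendieck polynomials},
J. Combin. Theory Ser. A \textbf{180} (2021). arXiv:2003.00540.

\bibitem[Kim22]{Kim2}
J.~S.~Kim,
\emph{Jacobi-Trudi formulas for flagged refined dual stable Grothendieck
polynomials},
Algebr. Comb. \textbf{5} (2022). arXiv:2008.12000.

\bibitem[Kre65]{Kre}
G.~Kreweras,
\emph{Sur une classe de probl\`emes de d\'enombrement li\'es au treillis des
partitions des entiers},
Cahiers du B.U.R.O. \textbf{6} (1965).

\bibitem[LP07]{LP}
T.~Lam and P.~Pylyavskyy,
\emph{Combinatorial Hopf algebras and $K$-homology of Grassmannians},
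Int. Math. Res. Not. (2007), rnm125.

\bibitem[MS20]{MS}
K.~Motegi and T.~Scrimshaw,
\emph{Refined dual Grothendieck polynomials, integrability, and the Schur
measure}, arXiv:2012.15011.

\bibitem[Sta12]{Sta}
R.~P.~Stanley,
\emph{Enumerative Combinatorics, Volume 1}, second edition,
Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
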